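\documentclass{amsart}
\usepackage{amssymb, enumitem}

\def\E{{\mathbb{E}}}
\def\N{{\mathbb{N}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\Acal{{\mathcal{A}}}
\def\Ecal{{\mathcal{E}}}
\def\Lcal{{\mathcal{L}}}
\def\Rcal{{\mathcal{R}}}
\def\Zcal{{\mathcal{Z}}}
\def\ee{{\mathbf{e}}}
\def\nn{{\mathbf{n}}}
\def\pk{{\mathsf{a}}}
\def\eps{{\varepsilon}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\setenumerate[1]{label=(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Attraction Assumption}

\title[The boundary of the range of a stable random walk]{Scaling limit of the boundary of the range of a strongly recurrent stable random walk}
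\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a random walk on $\Z$ such that $S_n/b_n$ converges to a stable law of index $1<\alpha<2$. We find the scaling limit of the boundary of its range. Once divided by $b_n^2/n$, the number of boundary sites, the number of intervals which make up the range and the number of sites visited exactly $k$ times converge, jointly and as processes, to explicit multiples of a single positive process. The same holds for every local statistic which vanishes in the bulk of the range. The limit is the occupation density at $0+$ of the local time profile of the stable process. No symmetry or regularity is required of the steps.

This proves a universality property predicted by Mariz, van Wijland, Hilhorst, Gomes J\'unior and Tsallis, and it turns an upper bound of Deligiannidis, Gou\"ezel and Kosloff into a limit law. For a stable process with jumps of both signs, we deduce that the boundary of the range has Hausdorff dimension $2-\alpha$ and we count its small gaps.
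\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a random walk on $\Z$ such that $S_n/b_n$ converges in law to a stable variable of index $1<\alpha<2$, and let $R_n=\{S_0,\ldots,S_n\}$. Le Gall and Rosen~\cite{LGR} proved that $|R_n|/b_n$ converges in law to the Lebesgue measure of the range of the limiting stable process $X$; see Baccara~\cite{Bac} for functional limit theorems for the range. Because of the long jumps, $R_n$ is in general not an interval. Its fragmentation is measured by the size of the inner boundary
\[ \partial R_n=\{x\in R_n:\ x-1\notin R_n \text{ or } x+1\notin R_n\}. \]
The problem we solve is to find the limit law of $|\partial R_n|$.

The invariance principle for local times~\cite{Bor,KS} does not answer this question. A typical site of $R_n$ is visited about $n/b_n$ times, whereas a typical site of $\partial R_n$ is visited a bounded number of times. The boundary thus lies where the rescaled local time vanishes, and it depends on the path at the scale of the lattice.

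\subsection*{Earlier work}

The boundary of the range was studied by Benjamini, Kozma, Yadin and Yehudayoff~\cite{BKYY} in connection with the entropy of $R_n$. For transient walks, Okada~\cite{Oka} proved a law of large numbers, and Asselah and Schapira~\cite{AS} studied the fluctuations. Deligiannidis, Gou\"ezel and Kosloff~\cite{DGK} proved that $|\partial R_n|$ is almost surely equivalent to a constant times $n/\log^2 n$ for recurrent planar walks with finite variance and for Cauchy walks on $\Z$. The number of sites visited exactly $k$ times also obeys a law of large numbers for transient walks and for the planar simple walk~\cite{Fla,Pit}. For the simple walk on $\Z$, the number of sites visited once has mean $2$~\cite{New}, and its almost sure upper envelope was found by Major~\cite{Maj}.

Much less is known when $1<\alpha<2$. For symmetric stable limits, \cite{DGK} gives an almost sure upper bound on $|\partial R_n|/|R_n|$ with the optimal power of $n$. In the physics literature, Mariz, van Wijland, Hilhorst, Gomes J\'unior and Tsallis~\cite{Mar}, following~\cite{vWH}, computed the asymptotic means and covariances of local statistics of $R_n$ for the Riemann walk, a particular symmetric walk. They concluded that for $1<\alpha<2$ two universal processes describe all these statistics, one for the ``bulk'' observables such as $|R_n|$ and one for the ``surface'' observables such as $|\partial R_n|$. As far as we know, no limit law has been proved for a surface observable in this regime, and the second process has not been identified.

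\subsection*{Main results}

We prove this prediction for all aperiodic walks attracted to a stable law of index $1<\alpha<2$, and we identify the second process. If $\Lcal_t(x)$ is the local time of $X$, it is the total mass of the measure
\[ M_t(dx)=\lim_{\eps\to0}\ \eps^{-1}e^{-\Lcal_t(x)/\eps}\ind{\Lcal_t(x)>0}\,dx. \]
The mass of $M_t$ is positive and not constant, so there is no law of large numbers. Boundary local times defined by a limit of this type were constructed for super-Brownian motion by Hughes~\cite{Hug} and Hong~\cite{Hon}, and our definition is modelled on theirs.

The proof stops the walk at an exponential time. The joint law of the local times at finitely many sites is then given by the inverse of a Green matrix. From this we show that, for the purpose of second moments, any finite pattern of sites acts as a single site carrying one parameter, its Robin constant. A single site can in turn be compared with the macroscopic quantity in the display above.

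\subsection*{Implications}

The argument also applies to $X$ itself. When $X$ has jumps of both signs, we obtain that the boundary of its range has dimension $2-\alpha$, and that the mass of $M_t$ is, up to a constant, the outer Minkowski content of this boundary. Equivalently, the range has about $\eps^{\alpha-2}M_t(\R)$ gaps longer than $\eps$, again up to a constant.

\subsection*{Organization of the paper}

The results for the walk are stated in Section~\ref{sec:notation}. Section~\ref{sec:prelim} contains estimates on the Green function and a moment bound. Convergence at an exponential time is proved in Section~\ref{sec:exp}. It is extended to all times in Section~\ref{sec:tight}, where the main theorems are deduced. Section~\ref{sec:stable} treats the range of $X$. The appendix shows that the limit is almost surely non-zero.

\section{Notation and main results}\label{sec:notation}

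\subsection{The walk and its limit}

Fix $1<\alpha<2$ and $-1\le\beta\le1$. Let $X$ be the L\'evy process with $\E e^{i\theta X_t}=e^{-t\Psi(\theta)}$, where
\[ \Psi(\theta)=|\theta|^\alpha\big(1-i\beta\sgn(\theta)\tan(\pi\alpha/2)\big). \]
It has jumps of both signs if and only if $|\beta|<1$. We write $\Rightarrow$ for convergence in law.

\begin{assumption}
$S$ is a random walk on $\Z$ started at $0$, the support of $S_1$ generates $\Z$, and $S_n/b_n\Rightarrow X_1$ for some positive sequence $(b_n)$.
\end{assumption}

We recall some standard consequences~\cite{BGT,IL}. We have $\E S_1=0$, $\E|S_1|^p<\infty$ for $p<\alpha$, and $S_{\lfloor n\cdot\rfloor}/b_n\Rightarrow X$. The sequence $b_n$ is regularly varying with index $1/\alpha$, and we may take it to be a continuous increasing function of the real variable $n\ge1$, with $b_1\geq 1$. If $\varphi(\theta)=\E e^{i\theta S_1}$, then $n(1-\varphi(\theta/b_n))\to\Psi(\theta)$. The function $\re(1-\varphi)$ is positive for $0<|\theta|\le\pi$ and regularly varying at $0$ with index $\alpha$. Put
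\[ g_n=n/b_n \quad\text{and}\quad m_n=b_n/g_n=b_n^2/n. \]
These are regularly varying with positive indices $1-1/\alpha$ and $2/\alpha-1$.

\subsection{Local times and ranges}

For real $t\ge0$, let $L_t(x)$ be the number of integers $0\le k\le t$ with $S_k=x$, and let $R_t=\{x:L_t(x)>0\}$. Let $\Lcal_t(x)$ be the jointly continuous occupation density of $X$~\cite{Boy}, and let $\Rcal_t$ be the closure of $\{X_s:s\le t\}$. For each fixed $x$, almost surely, $X$ hits $x$, the point $x$ belongs to $\Rcal_t$ exactly from this hitting time on, and $\Lcal_t(x)>0$ at all later times~\cite[Chapters II and V]{Ber}. We write $|\cdot|$ for both cardinality and Lebesgue measure. The resolvent density
\[ u(x)=\frac1{2\pi}\int_\R\frac{e^{-ix\theta}}{1+\Psi(\theta)}\,d\theta \]
is positive and continuous, vanishes at infinity, and satisfies $u(x)<u(0)$ for $x\ne0$. Integration by parts shows that it is smooth off the origin. For $\eps>0$ let
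\[ M^\eps_t(dx)=\eps^{-1}e^{-\Lcal_t(x)/\eps}\ind{\Lcal_t(x)>0}\,dx. \]
A \emph{test function} is a bounded Lipschitz function $\psi$ on $\R$, and $\mu(\psi)=\int\psi\,d\mu$.

\subsection{Surface functions and Robin constants}

Let $A\subset\Z$ be finite and $\N=\{0,1,\ldots\}$. We call $f:\N^A\to\R$ a \emph{surface function} if, for some integer $K\ge1$, $f(\ell)$ depends only on $(\ell_z\wedge K)_{z\in A}$ and
\[ f(0,\ldots,0)=f(K,\ldots,K)=0. \]
Thus $f$ vanishes on unvisited and on heavily visited stretches of $\Z$. We put
\[ N^f_n(t,\psi)=\frac1{m_n}\sum_{x\in\Z}\psi(x/b_n)\,f\big((L_{nt}(x+z))_{z\in A}\big). \]
The constants in the limit involve the potential kernel~\cite{Spi}
\[ \pk(z)=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-e^{-iz\theta}}{1-\varphi(\theta)}\,d\theta. \]
Given $d\in[0,\infty)^A$, there are a unique number $r$ and a unique $\mu:A\to\R$ such that
\begin{equation}\label{eq:robin}
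\sum_{z\in A}\mu(z)=1 \quad\text{and}\quad \sum_{z'\in A}\pk(z'-z)\mu(z')-d_z\mu(z)=r\quad\text{for all }z\in A.
\end{equation}
This follows from Lemma~\ref{lem:green}(ii) below. We call $r=r(A,d)$ the \emph{Robin constant} and write $r(A)=r(A,0)$. For instance,
\begin{equation}\label{eq:examples}
r(\{0\},d)=-d \quad\text{and}\quad r(\{0,1\})=\frac{\pk(1)\pk(-1)}{\pk(1)+\pk(-1)}.
\end{equation}

\subsection{Main results}

The first theorem constructs the limit and the second one is the scaling limit.

\begin{theorem}\label{thm:M}
There is a weakly continuous process $(M_t)_{t\ge0}$ of finite measures on $\R$ such that, for every test function $\psi$, $M^\eps_t(\psi)\to M_t(\psi)$ in probability as $\eps\to0$, locally uniformly in $t$. For $t>0$, the total mass $M_t(1)$ has the law of $t^{2/\alpha-1}M_1(1)$. The variable $M_1(1)$ is almost surely positive, is not constant, has finite moments of all orders, and has mean $1/(u(0)^2\Gamma(2/\alpha))$.
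\end{theorem}

\begin{theorem}\label{thm:main}
For every surface function $f$ there is a constant $c_f$ such that, for every test function $\psi$,
\[ \Big(\frac{S_{\lfloor nt\rfloor}}{b_n},\ \frac{|R_{nt}|}{b_n},\ N^f_n(t,\psi)\Big)_{t\ge0}\ \Rightarrow\ \big(X_t,\ |\Rcal_t|,\ c_fM_t(\psi)\big)_{t\ge0} \]
in the Skorohod topology. The convergence holds jointly for finitely many pairs $(f,\psi)$, and all moments of $N^f_n(t,\psi)$ converge.
\end{theorem}

Let $I_n$ be the number of maximal intervals of $R_n$, and let $Q^k_n$ be the number of sites visited exactly $k$ times up to time $n$.

\begin{corollary}\label{cor:main}
Let $c_I=r(\{0,1\})$ and $c_\partial=2c_I+r(\{0,2\})-r(\{0,1,2\})$. For every $k\ge1$,
\[ \frac n{b_n^2}\big(I_n,\ |\partial R_n|,\ Q^1_n,\ldots,Q^k_n\big)\Rightarrow(c_I,c_\partial,1,\ldots,1)\,M_1(1) \]
and
\[ \frac n{b_n}\,\frac{|\partial R_n|}{|R_n|}\Rightarrow c_\partial\frac{M_1(1)}{|\Rcal_1|}. \]
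We have $c_I\le c_\partial\le2c_I$, and $c_I>0$ as soon as $\P(S_1\ge2)>0$ and $\P(S_1\le-2)>0$. Moreover, for every $\delta>0$, almost surely $|\partial R_n|=o(m_n(\log n)^\delta)$.
\end{corollary}

\section{Preliminary results}\label{sec:prelim}

Two cases are treated at once, in this section and the next two. In the \emph{lattice case}, $Y_t=S_{\lfloor t\rfloor}$, the state space is $\Z$, and $\int dx$ denotes a sum over $\Z$. In the \emph{continuous case}, $Y$ is a copy of $X$, the state space is $\R$, $b_n=n^{1/\alpha}$, and $L$ and $R$ denote the local time and the closed range of $Y$. The parameter $n\ge1$ is real, and we usually write $b,g,m$ for $b_n,g_n,m_n$.

Let $\ee$ be a standard exponential variable independent of everything else, and let $\zeta=n\ee$. We write $\P_x$ when $Y$ starts at $x$, and $T_x$ and $T_B$ for hitting times, time $0$ included. Put
\[ G(x)=\E L_\zeta(x)\quad\text{and}\quad h(x)=\P(T_x\le\zeta)=G(x)/G(0). \]
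Then $G(x)=\frac1{2\pi}\int_\Theta e^{-ix\theta}q_n(\theta)^{-1}d\theta$. Here $\Theta=[-\pi,\pi]$ and $q_n=1-e^{-1/n}\varphi$ in the lattice case, while $\Theta=\R$ and $q_n=1/n+\Psi$ in the continuous case. In the latter case $G(x)=g\,u(x/b)$, and we define $\pk$, and hence the Robin constants, by $\pk(z)=\frac1{2\pi}\int_\R(1-e^{-iz\theta})\Psi(\theta)^{-1}d\theta$.

We fix $0<\gamma<2-\alpha$. The positive constants $c,C$ may change from line to line, but they never depend on $n$ or on the space variables $x,y$. Finally, let $\nabla_zG(x)=G(x+z)-G(x)$, and let
\[ V(y)=G(0)-G(y)G(-y)/G(0). \]
For $y\neq0$ this is the expected local time at $0$ before $T_y\wedge\zeta$.

\begin{lemma}\label{lem:green}
The following statements hold, with limits taken as $n\to\infty$.
\begin{enumerate}
\item $\sup_x|G(x)/g-u(x/b)|\to0$.
\item $G(0)-G(z)\to\pk(z)$ for fixed $z$. If $\mu\ne0$ is real, finitely supported and of total mass $0$, then $-\sum_{z,z'}\mu(z)\mu(z')\pk(z'-z)>0$.
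\item If $x_n/b$ has a finite non-zero limit, then $\nabla_zG(x_n)\to0$ and $g\nabla_z\nabla_{z'}G(x_n)\to0$ for fixed $z,z'$.
\item $1+V(y)\ge c\,g\min(1,(1+|y|)/b)^{1-\gamma}$ for all $n\geq1$ and all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the lattice case, and let $\delta>0$ be small. We have $nq_n(\theta/b)\to1+\Psi(\theta)$. By Potter's bounds, $n\re q_n(\theta/b)\ge c(1+|\theta|^{\alpha-\delta})$ for $|\theta|\le\pi b$. Replacing $\theta$ by $\theta/b$ in the integral for $G$, we get (i) by dominated convergence.

We also have $|q_n(\theta)|\ge c|\theta|^{\alpha+\delta}$ on $\Theta$. Hence $(e^{-iz\theta}-1)/q_n(\theta)$ converges in $L^1(\Theta)$. This gives the first part of (ii) and, by the Riemann--Lebesgue lemma, the first part of (iii). The sum in (ii) equals $\frac1{2\pi}\int_\Theta|\hat\mu|^2\re(1/q_\infty)$, which is positive.

Since $\E S_1=0$, we have $|\varphi'(\theta)|\le\E(|S_1||e^{i\theta S_1}-1|)\le C|\theta|^{\alpha-1-\delta}$. The periodic $C^1$ function $(e^{-iz\theta}-1)(e^{-iz'\theta}-1)/q_n(\theta)$ therefore has a derivative bounded by $C|\theta|^{1-\alpha-3\delta}$, which is integrable. An integration by parts gives $|\nabla_z\nabla_{z'}G(x)|\le C/|x|$. As $g/b\to0$, this proves (iii).

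In the continuous case (i) is trivial, (ii) is proved as above, and (iii) follows from the smoothness of $u$ off the origin and $g/b\to0$.

For (iv), write $V_n$ for $V$. It is non-decreasing in $n$, and $V(y)\ge G(0)-(G(y)+G(-y))/2$. By (i) there is $j_0$ such that $V_j(y)\ge cg_j$ whenever $j\ge j_0$ and $|y|\ge b_j$. If $n\ge j_0$ and $|y|\ge b_{j_0}$, choose $j$ with $b_j=|y|\wedge b_n$. Then $V_n(y)\ge cg_j\ge cg_n(b_j/b_n)^{1-\gamma}$ by Potter's bounds, because $1-\gamma>\alpha-1$. In the remaining cases the right-hand side of (iv) is bounded.
\end{proof}

In particular $cg\le G(0)\le Cg$ and $\int h\le Cb$. For fixed $z$, $h(z)$ is positive and increases with $n$, and the Markov property gives $h(x+z)\ge h(x)h(z)$. Consequently, for fixed $z$,
\begin{equation}\label{eq:harnack}
h(y-z)\le Ch(y)\quad\text{and}\quad h(y-z)-h(y)\le h(y-z)(1-h(z))\le Ch(y)/g.
\end{equation}

For $d>0$, let $w(d,\ell)=(d/(1+d))^\ell$ in the lattice case and $w(d,\ell)=e^{-\ell/d}$ in the continuous case. Let $w(0,\ell)=\ind{\ell=0}$. The next lemma is a form of the Feynman--Kac formula; see Fitzsimmons and Pitman~\cite{FP}.

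\begin{lemma}\label{lem:FK}
Let $W$ be a finite set of sites and $d\in[0,\infty)^W$. Let $\mathbf G=(G(y'-y))_{y,y'\in W}$ and $\mathbf D=\mathrm{diag}(d)$. Then
\[ 1-\E_x\prod_{y\in W}w(d_y,L_\zeta(y))=\sum_{y\in W}G(y-x)\big[(\mathbf G+\mathbf D)^{-1}\mathbf 1\big]_y. \]
\end{lemma}

\begin{proof}
The matrix is invertible, because $\re(1/q_n)>0$ makes its symmetric part positive definite. By continuity we may assume that all $d_y$ are positive. Let $P_t$ be the product in the statement, formed with the local times accumulated during $[t,\zeta]$, and let $p(x)=\E_xP_0$. Telescoping gives $1-P_0=\sum_yd_y^{-1}\int_{[0,\zeta]}P_t\,dL_t(y)$. By the Markov property, $1-p(x)=\sum_yG(y-x)p(y)/d_y$. Taking $x\in W$ shows that $(p(y)/d_y)_{y\in W}=(\mathbf G+\mathbf D)^{-1}\mathbf 1$.
\end{proof}

A \emph{trap} is a pair $\tau=(A,d)$, where $A$ is a finite set of sites containing $0$ and $d\in[0,\infty)^A$. We denote the trap $(\{0\},0)$ by $o$, and we set
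\[ J^\tau_t(x)=\prod_{z\in A}w(d_z,L_t(x+z))\quad\text{and}\quad\xi^\tau_t(x)=J^o_t(x)-J^\tau_t(x). \]
These fields are dominated by the following ones. For a real number $d\ge1$, let
\[ \eta^d_t(x)=d^{-1}w(d,L_t(x))\ind{R_t\cap(x+A)\ne\emptyset}. \]
Both $J^o_t(x)$ and $J^\tau_t(x)$ lie in $[0,w(d_0,L_t(x))]$, and both equal $1$ if $R_t$ misses $x+A$. Hence
\begin{equation}\label{eq:dom}
|\xi^\tau_t(x)|\le d\,\eta^d_t(x)\quad\text{with } d=\max(1,d_0).
\end{equation}

\begin{lemma}\label{lem:kac}
Let $\kappa(y)=g^{-1}h(y)\max(1,b/(1+|y|))^{1-\gamma}$. There is a constant $C$, depending on $A$, such that for all $k\ge1$, all $d_1,\ldots,d_k\ge1$ and all sites $x_1,\ldots,x_k$,
\[ \E\prod_{i=1}^k\eta^{d_i}_\zeta(x_i)\le\frac{C^k}g\sum_\sigma h(x_{\sigma(1)})\prod_{i=2}^k\kappa(x_{\sigma(i)}-x_{\sigma(i-1)}), \]
where the sum is over the permutations of $\{1,\ldots,k\}$.
\end{lemma}

\begin{proof}
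As in Kac's moment formula, we sum over the order in which the sets $x_i+A$ are first hit. Suppose that their hitting times satisfy $t_1\le\cdots\le t_k\le\zeta$. We keep only the local time at $x_i$ accumulated during $[t_i,t_{i+1})$ for $i<k$, and during $[t_k,\zeta]$ for $i=k$. This increases the product. By the strong Markov property it remains to bound three kinds of factors.

First, $\P(T_{x+A}\le\zeta)\le Ch(x)$ by~\eqref{eq:harnack}. Second, for $z\in A$ and $d\ge1$, Lemma~\ref{lem:FK} gives
\[ d^{-1}\E_zw(d,L_\zeta(0))=\frac{d+G(0)-G(-z)}{d\,(d+G(0))}\le\frac Cg. \]
Third, let $f_y(z)=\E_z[w(d,L_{T_y-}(0));T_y\le\zeta]$. The time $T_{y+A}$ is one of the times $T_{y+z'}$ with $z'\in A$, and $\kappa(y+z')\le C\kappa(y)$. So it is enough to show that $f_y(z)/d\le C\kappa(y)$ for $z\in A$.

This is clear for $y=0$, since $\kappa(0)\ge c$. For $y\ne0$, let $V^z=G(-z)-h(y-z)G(-y)$ be the expected local time at $0$ before $T_y\wedge\zeta$, starting from $z$. Thus $V^0=V(y)$. The telescoping argument of Lemma~\ref{lem:FK} gives $h(y-z)-f_y(z)=V^zf_y(0)/d$. Hence, for every $d>0$,
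\begin{equation}\label{eq:passage}
f_y(z)=h(y-z)-h(y)+h(y)\,\frac{d+V^0-V^z}{d+V(y)}.
\end{equation}
By~\eqref{eq:harnack}, $V^0-V^z=G(0)-G(-z)+(h(y-z)-h(y))G(-y)\le C$. Using~\eqref{eq:harnack} again, together with $d\geq1$ and $1+V(y)\le Cg$, we get $f_y(z)/d\le Ch(y)/(1+V(y))$. Lemma~\ref{lem:green}(iv) concludes the proof.
\end{proof}

\section{Convergence at an exponential time}\label{sec:exp}

We compare two families of fields, each of which carries two parameters $(r,\eps)$.
\begin{itemize}
\item For a fixed trap $\tau$, let $\pi^\tau(x)=g\,\xi^\tau_\zeta(x)$. Its parameters are $(r(\tau),0)$.
\item For $0<\eps\le1$, let $\pi^\eps(x)=\eps^{-1}w(\eps g,L_\zeta(x))\ind{L_\zeta(x)>0}$. Its parameters are $(1,\eps)$.
\end{itemize}
In both cases $\pi=\lambda\xi^\tau_\zeta$. In the first case $\lambda=g$. In the second case $\lambda=-1/\eps$ and $\tau=(\{0\},\eps g)$. We set $\Pi(\psi)=b^{-1}\int\psi(x/b)\pi(x)\,dx$, and $\Pi$ inherits the superscript of $\pi$.

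For a pair $Z=(v,P)$ made of a row vector $v\in\R^2$ and an invertible $2\times2$ matrix $P$, let $\Phi(Z)=vP^{-1}\mathbf 1$. Let $e_1,e_2$ be the two diagonal matrix units, identified with the pairs $(0,e_1)$ and $(0,e_2)$. Let $\partial_1,\partial_2$ be the derivatives in these two directions. For reals $x\ne y$ and $\eps,\eps'\in[0,1]$, put
\[ Z(x,y)=\left(\big(u(x),u(y)\big),\begin{pmatrix}u(0)&u(y-x)\\u(x-y)&u(0)\end{pmatrix}\right), \]
\[ k_{\eps,\eps'}(x,y)=-\int_0^1\!\!\int_0^1\partial_1\partial_2\Phi\big(Z(x,y)+s\eps e_1+t\eps'e_2\big)\,ds\,dt. \]

\begin{prop}\label{prop:two}
Let $\pi,\pi'$ be two of these fields, with parameters $(r,\eps)$ and $(r',\eps')$, and let $\psi$ be a compactly supported test function. Then
\begin{equation}\label{eq:two}
\lim_{n\to\infty}\E\big[\Pi(\psi)\Pi'(\psi)\big]=rr'\iint\psi(x)\psi(y)k_{\eps,\eps'}(x,y)\,dx\,dy.
\end{equation}
Moreover, with constants that do not depend on $\eps,\eps'$,
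\begin{gather}
0\le k_{\eps,\eps'}(x,y)\le C\max(1,|x-y|^{\gamma-1}),\label{eq:kbound}\\
\iint|\psi(x)\psi(y)|\,|k_{\eps,\eps'}-k_{0,0}|(x,y)\,dx\,dy\le C_\psi(\eps+\eps')^{\gamma/16}.\label{eq:rate}
\end{gather}
\end{prop}

\begin{proof}
Let $\bar x,\bar y$ be distinct non-zero reals, and let $x=x_n$ and $y=y_n$ be sites with $x/b\to\bar x$ and $y/b\to\bar y$. The main point is that
\begin{equation}\label{eq:pointwise}
\E[\pi(x)\pi'(y)]\to rr'k_{\eps,\eps'}(\bar x,\bar y).
\end{equation}
Write $\pi=\lambda\xi^\tau_\zeta$ and $\pi'=\lambda'\xi^{\tau'}_\zeta$, with $\tau=(A,d)$ and $\tau'=(A',d')$. The sets $x+A$ and $y+A'$ are disjoint for large $n$. If $F(\tau,\tau')=1-\E[J^\tau_\zeta(x)J^{\tau'}_\zeta(y)]$, then
\begin{equation}\label{eq:mixed}
\E[\xi^\tau_\zeta(x)\xi^{\tau'}_\zeta(y)]=-\big[F(\tau,\tau')-F(\tau,o)-F(o,\tau')+F(o,o)\big].
\end{equation}

\smallskip\noindent\textit{Step 1: a change of basis.}
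Apply Lemma~\ref{lem:FK} with $W=(x+A)\cup(y+A')$. View $\mathbf G+\mathbf D$ as a bilinear form on measures on $W$, and view the two vectors in that lemma as linear forms. Take as a basis $\delta_x$ and $\delta_y$, then the dipoles $\delta_{x+z}-\delta_x$ for $z\in A\setminus\{0\}$, then the dipoles $\delta_{y+z}-\delta_y$ for $z\in A'\setminus\{0\}$. Dipoles have mass zero, so
\[ F(\tau,\tau')=(v,v_1,v_2)\begin{pmatrix}P+d_0e_1+d'_0e_2&U_1&U_2\\U'_1&N_1&N_{12}\\U'_2&N_{21}&N_2\end{pmatrix}^{-1}\begin{pmatrix}\mathbf 1\\0\\0\end{pmatrix}. \]
Here $v=(G(x),G(y))$, and $P$ is the Green matrix of $\{x,y\}$. By Lemma~\ref{lem:green}(i), $Z_n:=(v,P)/g\to Z(\bar x,\bar y)$. The blocks with the single index $1$ do not depend on $\tau'$, and they are absent when $A=\{0\}$. The same holds for the index $2$ and the trap $\tau$.

The entries of $N_{12}$ and $N_{21}$ are second differences of $G$ at distance of order $b$. By Lemma~\ref{lem:green}(iii) they are $o(1/g)$. The entries of $v_1$, of the second row of $U_1$ and of the second column of $U'_1$ are first differences at such a distance, so they tend to $0$. By Lemma~\ref{lem:green}(ii), the other entries of $U_1$ and $U'_1$, and those of $N_1$, converge to the corresponding entries of the form
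\[ \Ecal(\mu,\nu)=\sum_{z,z'\in A}\mu(z)\nu(z')\big(d_z\ind{z=z'}-\pk(z'-z)\big). \]
The limit of $N_1$ is invertible, because $\Ecal(\mu,\mu)>0$ for $\mu\ne0$ of mass zero. Equation~\eqref{eq:robin} says that $\Ecal(\delta_z,\mu)=-r(\tau)$ for all $z\in A$. In other words, $-r(\tau)$ is the Schur complement of the dipole block of $\Ecal$. For a fixed trap $\tau$ we thus have
\[ d_0e_1-U_1N_1^{-1}U'_1\to-r(\tau)e_1\quad\text{and}\quad v_1N_1^{-1}U'_1\to0. \]

\smallskip\noindent\textit{Step 2: elimination of the dipoles.}
Define the pair
\[ E_1=g^{-1}\big(-v_1N_1^{-1}U'_1,\ d_0e_1-U_1N_1^{-1}U'_1\big), \]
which does not depend on $\tau'$, and define $E_2$ in the same way. If $\pi=\pi^\eps$, then $E_1=\eps e_1$. So for both kinds of fields,
\[ E_1\to\eps e_1,\quad\lambda E_1\to-re_1,\quad E_2\to\eps'e_2,\quad\lambda'E_2\to-r'e_2. \]
The inverse of the full dipole block is $\mathrm{diag}(N_1^{-1},N_2^{-1})+o(1/g)$, and $\Phi$ is homogeneous of degree $0$. Eliminating the dipoles therefore gives
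\[ F(\tau,\tau')=\Phi\big(Z_n+E_1+E_2+o(g^{-2})\big). \]
In the same way $F(\tau,o)=\Phi(Z_n+E_1)$, $F(o,\tau')=\Phi(Z_n+E_2)$ and $F(o,o)=\Phi(Z_n)$. The matrix of $Z(\bar x,\bar y)+se_1+te_2$ has positive determinant for $s,t\ge0$, so $\Phi$ is smooth near these points. Thus~\eqref{eq:mixed} equals
\[ -\int_0^1\!\!\int_0^1D^2\Phi(Z_n+sE_1+tE_2)[E_1,E_2]\,ds\,dt+o(g^{-2}). \]
Multiplying by $\lambda\lambda'=O(g^2)$ yields~\eqref{eq:pointwise}.

\smallskip\noindent\textit{Step 3: integration.}
We have $|\pi^\tau|\le Cg\eta^d_\zeta$ by~\eqref{eq:dom}, and $\pi^\eps=g\eta^{\eps g}_\zeta$ with $A=\{0\}$. For large $n$, Lemma~\ref{lem:kac} gives, for all sites $x,y$,
\[ \E|\pi(x)\pi'(y)|\le C\max\big(1,b/(1+|x-y|)\big)^{1-\gamma}, \]
where $C$ does not depend on $\eps,\eps'$. Dominated convergence proves~\eqref{eq:two}. We also get~\eqref{eq:kbound} for $\eps,\eps'>0$, and the other cases follow by continuity.

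Finally, the determinant in $Z(x,y)$ is at least $u(0)(2u(0)-u(y-x)-u(x-y))/2$. By the Fourier formula for $u$, this is at least $c\min(1,|x-y|)^2$. The third derivatives of $\Phi$ in the directions $e_1,e_2$ contain four factors $P^{-1}$. Hence $|k_{\eps,\eps'}-k_{0,0}|\le C(\eps+\eps')\min(1,|x-y|)^{-8}$. We use this bound when $|x-y|\ge(\eps+\eps')^{1/16}$ and~\eqref{eq:kbound} otherwise. This gives~\eqref{eq:rate}.
\end{proof}

From now on we let the copy of $Y$ depend on $n$, in such a way that $Y_{n\cdot}/b\to X$ almost surely. In the lattice case this is possible by Skorohod's representation theorem. In the continuous case we take $Y_{nt}=bX_t$, so that $\Pi^\eps(\psi)=M^\eps_\ee(\psi)$ for every $n$. Proposition~\ref{prop:two} then shows that, for compactly supported $\psi$,
\begin{equation}\label{eq:cauchy}
\E\big[(M^\eps_\ee(\psi)-M^{\eps'}_\ee(\psi))^2\big]\le C_\psi(\eps+\eps')^{\gamma/16}.
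\end{equation}
Let $M_*(\psi)$ be the limit in $L^2$ of $M^\eps_\ee(\psi)$.

\begin{prop}\label{prop:exp}
For every trap $\tau$ and every compactly supported test function $\psi$, we have $\Pi^\tau(\psi)\to r(\tau)M_*(\psi)$ and $|R_\zeta|/b\to|\Rcal_\ee|$ in probability.
\end{prop}

\begin{proof}
Expanding the square and using Proposition~\ref{prop:two}, we get
\begin{equation}\label{eq:close}
\lim_{\eps\to0}\lim_{n\to\infty}\E\big[(\Pi^\tau(\psi)-r(\tau)\Pi^\eps(\psi))^2\big]=0.
\end{equation}
This settles the continuous case.

In the lattice case, put $\ell_n(x)=g^{-1}L_\zeta(\lfloor bx\rfloor)$. We claim that $\ell_n\to\Lcal_\ee$ in $L^1(\R)$, in probability; the argument is that of Kesten and Spitzer~\cite{KS}. We have
\[ \E[L_\zeta(x)L_\zeta(y)]=G(x)G(y-x)+G(y)G(x-y)-G(x)\ind{x=y}, \]
and therefore
\[ \sum_x\E\big[(L_\zeta(x+z)-L_\zeta(x))^2\big]\le Cn\big(2G(0)-G(z)-G(-z)\big). \]
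Let $\rho_\delta$ be a continuous probability density supported by $[-\delta,\delta]$. By Lemma~\ref{lem:green}(i), $\limsup_n\E\int(\ell_n-\ell_n*\rho_\delta)^2$ tends to $0$ with $\delta$. Convergence of the paths gives $\ell_n*\rho_\delta\to\Lcal_\ee*\rho_\delta$ uniformly, and it keeps the supports of the $\ell_n$ in a bounded set. The claim follows.

In the combination $2\pi^{2\eps}-\pi^\eps$ the indicators can be dropped. It is the image of $L_\zeta/g$ by the function $\ell\mapsto\eps^{-1}(w(2\eps g,g\ell)-w(\eps g,g\ell))$. For fixed $\eps$, these functions are uniformly Lipschitz and converge uniformly to $\eps^{-1}(e^{-\ell/(2\eps)}-e^{-\ell/\eps})$. Hence, in probability,
\[ 2\Pi^{2\eps}(\psi)-\Pi^\eps(\psi)\to2M^{2\eps}_\ee(\psi)-M^\eps_\ee(\psi). \]
The right-hand side tends to $M_*(\psi)$ as $\eps\to0$. Together with~\eqref{eq:close}, this proves the first statement.

For the second one, write $|R_\zeta|/b=\int(1-w(\eps g,g\ell_n(x)))\,dx+\eps\Pi^\eps(1)$. The integral converges to $\int(1-e^{-\Lcal_\ee/\eps})$, which increases to $|\Rcal_\ee|$ as $\eps\downarrow0$. By Lemma~\ref{lem:kac}, $\E\Pi^\eps(1)\le C$ as soon as $\eps g\ge1$.
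\end{proof}

\section{Tightness results}\label{sec:tight}

Fix a trap $\tau=(A,d)$ and a test function $\psi$, and set
\[ \Xi^\tau_n(t,\psi)=m^{-1}\int\psi(x/b)\,\xi^\tau_{nt}(x)\,dx, \]
so that $\Xi^\tau_n(\ee,\psi)=\Pi^\tau(\psi)$. Let $\eta$ be the field which appears in~\eqref{eq:dom}, and let
\[ H_t(v)=\sup_y\int_{[y,y+v]}\eta_t(x)\,dx. \]
We write $\norm{\cdot}_k$ for the $L^k(\P)$ norm.

\begin{lemma}\label{lem:H}
For $k\ge2$ and $T>0$, there is $C$ such that $\norm{H_j(v)}_k\le Cm_n(v/b_n)^{\gamma/2}$ for all $n\geq1$, all $v\ge1$ and all integers $0\le j\le Tn$.
\end{lemma}

\begin{proof}
We have $g^{-1}\int h\le Cm$ and $\int_{|y|\le2v}\kappa(y)\,dy\le Cm\min(1,v/b)^\gamma$. Every interval of length $v$ lies in one of the intervals $B_i=[iv,(i+2)v]$, $i\in\Z$. So Lemma~\ref{lem:kac} gives
\[ \E\big[H_\zeta(v)^k\big]\le\sum_i\E\Big[\Big(\int_{B_i}\eta_\zeta\Big)^k\Big]\le Cm^k\min(1,v/b)^{\gamma(k-1)}. \]
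Hence $\norm{H_\zeta(v)}_k\le Cm(v/b)^{\gamma/2}$.

The functional $H$ is subadditive in time. Indeed, $\eta_{s+t}$ is at most the sum of the fields formed from the two pieces of the path, and $H$ is invariant under translations. Thus for an integer $j\ge1$ we have $\norm{H_j}_k\le\norm{H_s}_k+\norm{H_{j-s}}_k$. Here $s$ ranges over $\{0,\ldots,j\}$ in the lattice case and over $[0,j]$ in the continuous case. We average over $s$. The uniform law of $s$ has a bounded density with respect to the law of $\lfloor j\ee\rfloor$, or of $j\ee$, so the first part gives
\[ \norm{H_j(v)}_k\le C\norm{H_{j\ee}(v)}_k\le Cm_j(v/b_j)^{\gamma/2}. \]
Since $m_jb_j^{-\gamma/2}$ is regularly varying with positive index, it is at most $Cm_nb_n^{-\gamma/2}$ for $j\le Tn$. The case $j=0$ is trivial.
\end{proof}

A family of processes is called C-tight if it is tight and its limit points are continuous.

\begin{prop}\label{prop:tight}
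The processes $\Xi^\tau_n(\cdot,\psi)$ are C-tight as $n\to\infty$. For all $T$ and $k$, the variables $\sup_{t\le T}|\Xi^\tau_n(t,\psi)|$ are bounded in $L^k$.
\end{prop}

\begin{proof}
Choose $C_0$ so large that $v_j=C_0b_j$ exceeds $1+\operatorname{diam}A$ and satisfies $\P(\sup_{t\le j}|Y_t|\ge v_j)\le1/2$ for all $j\ge1$. Let $i\ge0$ and $j\ge1$ be integers with $i+j\le Tn$. Cut the path on $[i,i+j]$ at the successive times when it has moved by $v_j$ or more. The number $N$ of pieces satisfies $\P(N>l)\le2^{-l}$.

The value $\xi^\tau_t(x)$ can change during $[i,i+j]$ only if the path meets $x+A$ during that time. The sites $x$ for which this happens are covered by $N$ intervals of length $3v_j$. By~\eqref{eq:dom},
\[ \big|\Xi^\tau_n((i+j)/n,\psi)-\Xi^\tau_n(i/n,\psi)\big|\le Cm^{-1}N\big(H_i(3v_j)+H_{i+j}(3v_j)\big). \]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:H}, the $L^k$ norm of the right-hand side is at most $C(b_j/b_n)^{\gamma/2}$. By Potter's bounds this is at most $C(j/n)^{\gamma/4}$. Also $|\Xi^\tau_n(0,\psi)|\le C/m$. Kolmogorov's criterion, with $k>4/\gamma$, proves both statements for the process obtained by linear interpolation between the times $i/n$.

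Since $|\xi^\tau|\le1$, the same covering with $j=1$ bounds the oscillation of $\Xi^\tau_n$ on $[i/n,(i+1)/n]$ by $CN/m$. The largest of these oscillations up to time $T$ has $L^k$ norm $O(n^{1/k}/m)$, which tends to $0$ when $k$ is large.
\end{proof}

We combine this with the following observation.
\begin{enumerate}[label=(\textasteriskcentered)]
\item If the processes $U_n$ are C-tight and independent of $\ee$, and if $U_n(\ee)\to0$ in probability, then $U_n\to0$ locally uniformly in probability.
\end{enumerate}
Indeed, any limit point is continuous and vanishes at an independent exponential time, so it vanishes identically. We also need the next result, which is proved in the appendix.

\begin{prop}\label{prop:pos}
The process $M$ constructed below satisfies $M_\ee\ne0$ almost surely.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
In the continuous case, with $\tau=(\{0\},1)$, we have $\Xi^\tau_n(t,\psi)=-M^{1/g}_t(\psi)$. So the processes $M^\eps(\psi)$ are C-tight as $\eps\to0$. If $\psi$ has compact support, \eqref{eq:cauchy} and $(*)$ show that they form a Cauchy family for locally uniform convergence in probability. For $t\le T$, all the measures $M^\eps_t$ are carried by the compact set $\Rcal_T$. Using a countable dense family of functions $\psi$, we obtain a weakly continuous process $M$, and the convergence holds for all test functions. Moreover $M_\ee(\psi)=M_*(\psi)$.

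The approximations show that $M_t$ is distributed as $t^{2/\alpha-1}$ times the image of $M_1$ by $x\mapsto t^{1/\alpha}x$. Positivity then follows from Proposition~\ref{prop:pos}. The moments are finite by Proposition~\ref{prop:tight} and Fatou's lemma.

Given $\Lcal_\ee(x)>0$, the variable $\Lcal_\ee(x)$ is exponential with mean $u(0)$. Hence $\E M^\eps_\ee(1)=1/(u(0)(u(0)+\eps))$. The variables $M^\eps_\ee(1)$ are bounded in $L^2$ by Lemma~\ref{lem:kac}. So $u(0)^{-2}=\E M_\ee(1)=\Gamma(2/\alpha)\E M_1(1)$.

Suppose finally that $M_1(1)$ is a constant $c>0$. Then $M_t(1)=ct^{\theta}$ for all $t$, where $\theta=2/\alpha-1\in(0,1)$. Let $\sigma$ be the time of the first jump of absolute size larger than $1$. With positive probability, $\sigma<1$ and this jump is so large that the closed ranges over $[0,\sigma)$ and $[\sigma,1]$ are disjoint. On this event the strong Markov property gives $M_1(1)=c\sigma^\theta+c(1-\sigma)^\theta>c$, a contradiction.
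\end{proof}

Propositions~\ref{prop:exp} and~\ref{prop:tight}, together with $(*)$, now give in both cases
\begin{equation}\label{eq:traps}
\Xi^\tau_n(\cdot,\psi)\to r(\tau)M_\cdot(\psi)\quad\text{locally uniformly in probability.}
\end{equation}
The restriction on the support of $\psi$ is removed by truncation, since the rescaled paths are bounded on compact time intervals.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the coupling of Section~\ref{sec:exp} and prove convergence in probability. The functions $t\mapsto|R_{nt}|/b$ are monotone, and $t\mapsto|\Rcal_t|$ is continuous. So Proposition~\ref{prop:exp} gives their locally uniform convergence.

Suppose first that $f:\N^A\to\R$ is such that
\begin{equation}\label{eq:comb}
f\big((L_t(x+z))_{z\in A}\big)=\sum_ic_iJ^{\tau_i}_t(x+z_i)\quad\text{with}\quad\sum_ic_i=0,
\end{equation}
the sums being finite. The right-hand side equals $-\sum_ic_i(\xi^{\tau_i}_t+\mathbf 1_{R_t})(x+z_i)$. In $N^f_n$, dropping the shifts $z_i$ costs $O(|R_{nt}|/(bm))$, because $\psi$ is Lipschitz. This cost tends to $0$, and the terms $\mathbf 1_{R_t}$ then cancel. By~\eqref{eq:traps}, $N^f_n(\cdot,\psi)\to c_fM(\psi)$ with
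\begin{equation}\label{eq:cf}
c_f=-\sum_ic_i\,r(\tau_i).
\end{equation}

Now let $f$ be a surface function. Since $f(K,\ldots,K)=0$, it is a linear combination of products $\prod_{z\in B}\ind{\ell_z=k_z}$, with $\emptyset\ne B\subset A$ and $k_z<K$. Let $\delta\in(0,1)$. Apply the Weierstrass theorem to a continuous function on $[0,1]$ which takes the value $2^\ell\ind{\ell=k}$ at $2^{-\ell}$, for each $\ell\in\N$. We obtain a finite sum $p_k(\ell)=\sum_{j\ge1}c_j2^{-j\ell}$ with
\[ |p_k(\ell)-\ind{\ell=k}|\le\delta2^{-\ell}\quad\text{and}\quad p_k(0)=\ind{k=0}. \]
Replace each indicator by the corresponding $p_k$. This gives a function $f_\delta$ with $f_\delta(0)=f(0)=0$. It is of the form~\eqref{eq:comb}, because $2^{-j\ell}=w(1/(2^j-1),\ell)$. Furthermore,
\[ |f-f_\delta|\le C\delta f^*\quad\text{and}\quad|f|\le Cf^*,\quad\text{where}\quad f^*(\ell)=\sum_{z\in A}\big(2^{-\ell_z}-\ind{\ell=0}\big). \]
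The non-negative function $f^*$ is also of the form~\eqref{eq:comb}, and $N^{f^*}_n(t,1)$ is a finite linear combination of processes $\Xi^\tau_n(t,1)$. Letting $n\to\infty$, we find $|c_{f_\delta}-c_{f_{\delta'}}|M_1(1)\le C(\delta+\delta')M_1(1)$. So $c_{f_\delta}$ has a limit $c_f$ as $\delta\to0$, and $N^f_n(\cdot,\psi)\to c_fM(\psi)$. By Proposition~\ref{prop:tight}, $\sup_{t\le T}|N^f_n(t,\psi)|$ is bounded in every $L^k$, so the moments converge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Write $J_B(x)=\ind{R_n\cap(x+B)=\emptyset}$. Then $I_n$ is the sum over $x$ of $J_{\{0\}}-J_{\{0,1\}}$, and $|\partial R_n|$ is the sum of
\[ J_{\{-1\}}+J_{\{1\}}-J_{\{-1,1\}}-J_{\{-1,0\}}-J_{\{0,1\}}+J_{\{-1,0,1\}}. \]
Formula~\eqref{eq:cf} gives $c_I$ and $c_\partial$. For $f(\ell)=\ind{\ell=k}$ with $k\ge1$, formulas~\eqref{eq:examples} and~\eqref{eq:cf} give $c_{f_\delta}=\sum_jc_j/(2^j-1)=\sum_{\ell\ge1}p_k(\ell)$, which tends to $1$. The bounds on $c_\partial$ follow from $I_n\le|\partial R_n|\le2I_n$.

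Next, the function $p(y)=\pk(-y)=\lim_nG(0)\P_y(T_0>\zeta)$ is non-negative and subadditive. By Fatou's lemma, $p(y)\ge\E_yp(S_1)$ for $y\ne0$. By Lemma~\ref{lem:green}(ii), $p(y)+p(-y)>0$ for $y\ne0$. If $p(1)=0$, then $p$ vanishes on the positive integers, so it is positive on the negative ones. This forces $\P(S_1\le-2)=0$. By symmetry, $p(-1)=0$ forces $\P(S_1\ge2)=0$. In view of~\eqref{eq:examples}, this proves the claim on $c_I$.

Finally, $\norm{\max_{j\le n}|\partial R_j|}_k\le C_km_n$ for every $k$. The almost sure bound follows from Markov's inequality and the Borel--Cantelli lemma along the powers of $2$.
\end{proof}

\section{Implications for the range of a stable process}\label{sec:stable}

Let $\Zcal_t$ be the topological boundary of the open set $\{x:\Lcal_t(x)>0\}$. Let $N_t(\eps)$ be the number of bounded components of $\R\setminus\Rcal_t$ which are longer than $\eps$.

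\begin{theorem}\label{thm:stable}
Fix $t>0$. Almost surely, $M_t$ is carried by $\Zcal_t$, and $\Zcal_t$ has Hausdorff dimension $2-\alpha$. If $|\beta|<1$, the same statements hold for $\partial\Rcal_t$, and there is a constant $0<\varrho<\infty$ such that, in probability as $\eps\to0$,
\[ \frac{|\Rcal_t+[0,\eps]|-|\Rcal_t|}{\eps^{\alpha-1}}\to\varrho M_t(1)\quad\text{and}\quad\eps^{2-\alpha}N_t(\eps)\to(\alpha-1)\varrho M_t(1). \]
\end{theorem}

\begin{proof}
By scaling, the statements on dimensions may be proved at time $\ee$. We will use the bound $u(0)-u(z)\le C|z|^{\alpha-1}$, which follows from the Fourier formula.

\smallskip\noindent\textit{Step 1: lower bound.}
On a compact interval disjoint from $\Zcal_\ee$, the function $\Lcal_\ee$ is either zero or bounded below. So $M_\ee$ is carried by $\Zcal_\ee$. By~\eqref{eq:pointwise} and scaling, $k_{\eps,\eps}$ is the density of $\E[M^\eps_\ee\otimes M^\eps_\ee]$. By~\eqref{eq:kbound} and Fatou's lemma, for every $s<\gamma$ and every $K$,
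\begin{equation}\label{eq:energy}
\E\iint_{(-K,K)^2}|x-y|^{-s}M_\ee(dx)M_\ee(dy)<\infty.
\end{equation}
Since $M_\ee\ne0$ and $\gamma<2-\alpha$ is arbitrary, every closed set which carries $M_\ee$ has dimension at least $2-\alpha$.

\smallskip\noindent\textit{Step 2: upper bound.}
It is enough to show that an open interval of length $2\eps\le2$ meets $\Zcal_\ee$ with probability at most $C\eps^{\alpha-1}$. We rescale with $b=1/\eps$, so that the interval becomes an interval $I$ of length $2$ and $g=\eps^{1-\alpha}$. The event then requires that $Y$ enters $I$ before $\zeta$ and that $L_\zeta$ vanishes somewhere in $I$.

After entering $I$, the process fails to hit the centre before $\zeta$ with probability at most $C/g$. By continuity of local times and scaling, we can choose $l$ with the following property. Starting from the centre, with probability at least $1/2$, the local time is positive on all of $I$ by the time it reaches $l$ at the centre. We repeat such trials until one succeeds. The expected number of trials is at most $2$, and each of them is interrupted by $\zeta$ with probability at most $l/G(0)$. So the probability of the event is at most $C/g$, as required.

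The set $\Rcal_\ee$ is almost surely the closure of $\{\Lcal_\ee>0\}$. Hence $\partial\Rcal_\ee\subset\Zcal_\ee$, and the upper bound also holds for $\partial\Rcal_\ee$.

\smallskip\noindent\textit{Step 3: the gaps.}
Let $|\beta|<1$. Let $A_k=2^{-k}\Z\cap[0,1]$ and $r_k=r(-A_k)$. In the continuous case with $b=1/\eps$, the convergence~\eqref{eq:traps} for the trap $(-A_k,0)$ reads
\begin{equation}\label{eq:sausage}
\eps^{1-\alpha}\int_{(\Rcal_t+\eps A_k)\setminus\Rcal_t}\psi(x)\,dx\to r_kM_t(\psi).
\end{equation}
The Fourier integral gives $\pk(z)=c|z|^{\alpha-1}(1+\beta\sgn z)$ with $c>0$, so $r_0>0$ by~\eqref{eq:examples}. The domain of integration in~\eqref{eq:sausage} lies within distance $\eps$ of $\partial\Rcal_t$. Hence $M_t$ is carried by $\partial\Rcal_t$, and Step~1 applies to this set.

Let $D_t=|(\Rcal_t+[0,\eps])\setminus(\Rcal_t+\eps A_k)|$. A point $x$ contributes to $D_t$ if $X$ enters $x-[0,\eps]$ but misses $x-\eps A_k$. At the entrance time, $X$ is within distance $2^{-k}\eps$ of this finite set. So, for $\eps\le1$,
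\[ \E D_\ee\le C(2^{-k}\eps)^{\alpha-1}\E|\Rcal_\ee+[0,1]|\le C(2^{-k}\eps)^{\alpha-1}. \]
The functional $D$ is subadditive in time. As in Lemma~\ref{lem:H}, it follows that $\E D_t\le C_t(2^{-k}\eps)^{\alpha-1}$. Together with~\eqref{eq:sausage}, this shows that $r_k$ increases to a finite limit $\varrho$, and it proves the first convergence. The second one follows by the monotone density argument, since $N_t$ is non-increasing and
\[ |\Rcal_t+[0,\eps]|-|\Rcal_t|=\eps+\int_0^\eps N_t(s)\,ds.\qedhere \]
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:pos}}

We work in the continuous case with $n=1$ and write $\Lcal=\Lcal_\ee$. The idea is as follows. Take a path with $M_\ee=0$ and insert, near its maximum, a small excursion which carries some mass. This can be done at every small scale, and the scale can be read off the new path. If $\P(M_\ee=0)$ were positive, we would obtain infinitely many almost disjoint events with probabilities that are not summable. The argument uses~\eqref{eq:energy}, whose proof does not rely on positivity.

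For a continuous, compactly supported function $\ell\ge0$, let $s(\ell)=\max\supp\ell$ and
\[ \mu_j[\ell](dx)=2^je^{-2^j\ell(x)}\ind{\ell(x)>0}\,dx. \]
Let $\Sigma(\ell)$ be the closed set of points $y$ such that $\limsup_j\mu_j[\ell](O)>0$ for every open set $O\ni y$. It has three properties.
\begin{itemize}
\item If $\ell=\ell'$ on an open set, then $\Sigma(\ell)$ and $\Sigma(\ell')$ coincide on that set.
\item If $B$ is compact and $\limsup_j\mu_j[\ell](B)>0$, then $B$ meets $\Sigma(\ell)$.
\item If $r\in\Lambda:=\{2^{-i/(\alpha-1)}:i\in\N\}$, then $\Sigma(r^{\alpha-1}\ell(\cdot/r))=r\Sigma(\ell)$.
\end{itemize}
By~\eqref{eq:cauchy}, $\mu_j[\Lcal]\to M_\ee$ weakly, almost surely. Hence $\Sigma(\Lcal)=\supp M_\ee$. By~\eqref{eq:energy}, $M_\ee$ has no atom, so $\Sigma(\Lcal)$ has no isolated point.

Let $\nn$ be the It\^o measure of the excursions of $X$ away from $0$, normalized by $\Lcal_\cdot(0)$. For an excursion $e$, let $|e|$ be its duration and $\ell^e$ its local time profile. We apply the compensation formula, then the strong Markov property at the end of the excursion. For every $x$ and every measurable $F\ge0$, this gives
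\begin{equation}\label{eq:mecke}
\E\sum_eF\big(\Lcal-\ell^e(\cdot-x),e\big)=\int\nn(de)\exp(-|e|)\,\E\big[\Lcal(x)F(\Lcal,e)\big].
\end{equation}
The sum is over the excursions away from $x$ which are completed before $\ee$, translated so as to start from $0$.

\begin{lemma}\label{lem:good}
There are $K>1$ and a set $\Acal$ with $\nn(\Acal)>0$ such that, for every $e\in\Acal$, we have $|e|\le K$, $\supp\ell^e\subset[-K,K]$, and $\Sigma(\ell^e)$ contains a point of $(1/K,s(\ell^e)-1/K)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of points $x\in[1,2]$ such that $\ell^e(x)>0$ for some completed excursion $e$ away from $0$. Let $U_j=\mu_j[\Lcal](B)$. Consider the paths which hit $x$, then hit $0$, and then avoid $x$ until time $\ee$. By~\eqref{eq:passage} with $z=0$, $y=-x$ and $d=2^{-j}$,
\[ \E U_j\ge\int_1^2h(x)\,\frac{h(-x)}{2^{-j}+V(-x)}\,(1-h(x))\,dx\ge c. \]
The variables $U_j$ are bounded in $L^2$, by~\eqref{eq:cauchy}. So $\limsup_jU_j>0$ with positive probability, by the Paley--Zygmund inequality and Fatou's lemma. Now $U_j\le\sum_e\mu_j[\ell^e]([1,2])$, and only finitely many excursions reach $[1,2]$. Therefore $\nn(\Sigma(\ell^e)\cap[1,2]\ne\emptyset)>0$.

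By~\eqref{eq:mecke} with $x=0$, for $\nn$-almost every $e$, the set $\Sigma(\Lcal+\ell^e)$ almost surely has no isolated point. Since $\P(s(\Lcal)<1/2)>0$, the set $\Sigma(\ell^e)$ has no isolated point in $(1/2,\infty)$. So, on a set of positive $\nn$-measure, $\Sigma(\ell^e)$ has two positive points, and the smaller one lies in $(0,s(\ell^e))$. It remains to take $K$ large.
\end{proof}

Let $O(r)=\int_{s(\Lcal)-r}^{s(\Lcal)}\Lcal(x)\,dx$. This is the time that $X$ spends within distance $r$ of its supremum over $[0,\ee]$.

\begin{lemma}\label{lem:top}
Almost surely, $\sum_{r\in\Lambda}r^{-\alpha}O(r/K)=\infty$.
\end{lemma}

\begin{proof}
Condition on $\ee=T$. Let $\sigma\in(0,T)$ be the time at which $X$ reaches its supremum $\overline X$ over $[0,T]$. By a theorem of Ivanovs~\cite{Iva}, the processes $(\delta^{-1/\alpha}(X_{\sigma+\delta t}-\overline X))_{t\ge0}$ converge in law as $\delta\to0$. So for each $p<1$ there is $K'$ such that, for all small $\delta$, with probability at least $p$,
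\[ \sigma+\delta<T\quad\text{and}\quad\sup_{t\le\delta}|X_{\sigma+t}-\overline X|\le K'\delta^{1/\alpha}. \]
Take $\delta=(r/(KK'))^\alpha$. On this event, $r^{-\alpha}O(r/K)\ge(KK')^{-\alpha}$. By Fatou's lemma, this happens for infinitely many $r\in\Lambda$ with probability at least $p$. Now let $p\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
For $r\in\Lambda$, let $\Acal_r$ be the image of $\Acal$ by $e\mapsto re(\cdot/r^\alpha)$. By scaling, $\nn(\Acal_r)=r^{1-\alpha}\nn(\Acal)$. Define
\[ F_x(\ell,e)=\mathbf 1\big\{\Sigma(\ell)=\emptyset,\ s(\ell)-r/K\le x\le s(\ell),\ e\in\Acal_r\big\}. \]
When $\Sigma(\Lcal)\ne\emptyset$, put $\Delta=s(\Lcal)-\min\Sigma(\Lcal)$. Otherwise put $\Delta=\infty$.

Suppose that an excursion $e$ away from $x$ satisfies $F_x(\ell,e)=1$, where $\ell=\Lcal-\ell^e(\cdot-x)$. Choose $y\in\Sigma(\ell^e)$ with $r/K<y<s(\ell^e)-r/K$. Then $x+y>s(\ell)$. It follows that $x+y\in\Sigma(\Lcal)$ and $s(\Lcal)=x+s(\ell^e)>s(\ell)$. In particular $e$ goes strictly higher than the rest of the path, so at most one excursion away from $x$ has this property.

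Outside $[x-Kr,x+Kr]$ we have $\Lcal=\ell$, so $\Sigma(\Lcal)$ lies in this interval. Hence $r/K\le\Delta\le2Kr$ and $|x-s(\Lcal)|\le Kr$. Integrating~\eqref{eq:mecke} over $x$, we get
\[ 2Kr\,\P\big(r/K\le\Delta\le2Kr\big)\ge\exp(-K)\,r^{1-\alpha}\nn(\Acal)\,\E\big[O(r/K);M_\ee=0\big]. \]
We divide by $r$ and sum over $r\in\Lambda$. The left-hand side has a finite sum, because each value of $\Delta$ belongs to a bounded number of the intervals $[r/K,2Kr]$. By Lemma~\ref{lem:top}, this forces $\P(M_\ee=0)=0$.
\end{proof}

\end{document}
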